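\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bw}{\mathbf w}
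\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\title[Mac Lane cohomology of the second kind and Witt vectors]
{Mac Lane (co)homology of the second kind, Witt vectors and ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Mac Lane cohomology of the second kind of a ring of $S$-integers with an arbitrary element $w$, both as a module and as a filtered algebra. Efimov found the module when the critical primes of $w$ are odd and non-ramified. In general, a prime $\rho$ contributes to the module through one invariant $\mu_\rho(w)\in\{0,1,\dots,\infty\}$, which is determined by the $p$-adic period $[w^\flat]-w$.

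We deduce this from a formula which holds for all flat local complete intersections of finite type over $\Z$. It expresses the cohomology as the Koszul homology of the Lagrange multiplier equations, supplemented by one equation in Witt vectors for each prime. For regular rings, we show that the odd cohomology vanishes exactly when the critical points are isolated in each characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the Mac Lane cohomology of the second kind of number rings with no restriction on the curvature, and extends the computation to arithmetic rings of any dimension.

The model is the following geometric situation. Let $X$ be a smooth affine variety of characteristic zero with a function $w$. Its Hochschild cohomology of the second kind, in the sense of \cite{PP}, is computed by polyvector fields with the differential $\iota_{dw}$. Suppose that $X\subset\mathbb A^n$ is cut out by a regular sequence $g_1,\dots,g_r$ and that $w=f|_X$. Then one can equally use the Koszul complex of the Lagrange multiplier equations $\sum_i y_i\partial_jg_i-\partial_jf$, $1\le j\le n$, on $X\times\mathbb A^r$.

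Efimov \cite{E} introduced an arithmetic counterpart, in which the ground field is replaced by the sphere spectrum. This is the Mac Lane cohomology of the second kind $HML^{II,\bullet}(R,w)$, a $\Z/2$-graded filtered ring. Let $A$ be the ring of $S$-integers of a number field $K$, where $S$ is finite, and let $\cD_A\subset A$ be its different. For a set $T$ of maximal ideals of $A$ we write $T^{-1}A=\bigcap_{\rho\notin T}A_\rho\subset K$. A maximal ideal $\rho$ is called \emph{critical} for $w\in A$ if
\[
w^{|A/\rho|}\equiv w \mod \rho^2 .
\]
For $A=\Z$ and $p\nmid w$, this says that $p$ is a Wieferich prime to the base $w$. One always has $HML^{II,1}(A,w)=0$. The main result of \cite{E}, Theorem 1.2, states that
\begin{equation}\label{eq:efimov}
HML^{II,0}(A,w)\cong T^{-1}A\oplus\bigoplus_{\rho\in\Crit(w)}\ \bigoplus_{m\ge1}A/\rho^{\ord_\rho(m)},
\end{equation}
where $T$ is the set of non-critical primes, \emph{provided that no critical prime divides $2\cD_A$}. The remaining primes are left open in \cite{E}, and at the critical primes only the filtered module and its associated graded ring are found there.

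To state the general answer we need an invariant which is finer than criticality. Let $\rho$ lie over $p$, with residue field $\F_q$. Choose a uniformizer $\pi$ of $\widehat A_\rho$, with Eisenstein polynomial $E\in W(\F_q)[z]$, and choose $f\in W(\F_q)[z]$ with $f(\pi)=w$. Let $\varphi$ be the Frobenius lift on $W(\F_q)[z]$ with $\varphi(z)=z^p$. We put
\begin{equation}\label{eq:Phi}
\Phi(t)=\exp\Big(\frac{f'(\pi)}{E'(\pi)}\,t+\sum_{k\ge1}\frac{(\varphi^kf)(\pi)-w^{p^k}}{(\varphi^kE)(\pi)}\cdot\frac{t^{p^k}}{p^k}\Big)=\sum_{m\ge0}\phi_mt^m .
\end{equation}
If all $\phi_m$ lie in $\widehat A_\rho$, we put $\mu_\rho(w)=\infty$. Otherwise we put
\[
\mu_\rho(w)=\ord_\rho(\cD_A)+\ord_\rho(m\phi_m),
\]
where $m$ is the least index with $\phi_m\notin\widehat A_\rho$. Our main result is the following.

\begin{theo}\label{th:main}
Let $w\in A$ be any element.

1) The invariant $\mu_\rho(w)$ lies in $\Z_{\ge0}\cup\{\infty\}$ and does not depend on the choices. It is non-zero if and only if $\rho$ is critical. If $\rho$ is non-ramified, of any residue characteristic, then $\mu_\rho(w)\in\{0,\infty\}$.

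2) Put $T=\{\rho\mid\mu_\rho(w)<\infty\}$. There is an isomorphism of $A$-modules
\[
HML^{II,0}(A,w)\cong T^{-1}A\oplus\bigoplus_{\rho}\ \bigoplus_{m\ge1}A/\rho^{\min(\mu_\rho(w),\ \ord_\rho(m\cD_A))}.
\]
\end{theo}

Thus \eqref{eq:efimov} remains true when non-ramified primes over $2$ are allowed to be critical. At ramified primes a new phenomenon occurs: a critical prime can become invertible modulo torsion, and it then leaves an infinite torsion submodule of bounded exponent. For instance, every prime of $\Z[i]$ is critical for $w=-1$, but
\begin{equation}\label{eq:gauss}
HML^{II,0}(\Z[i],-1)\cong\Z[i,\tfrac12]\oplus\bigoplus_{m\ge1}\Z[i]/(2m'),
\end{equation}
where $m'$ is the odd part of $m$. The dual statement for homology is Corollary \ref{cor:homology}.

Theorem \ref{th:main} comes from an arithmetic form of the Lagrange equations, valid in every dimension. We call a commutative ring \emph{syntomic} if it is a flat local complete intersection of finite type over $\Z$. Write such a ring as $R=P/I$ with $P=\Z[z_1,\dots,z_n]$, and put
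\[
N=\Hom_R(I/I^2,R),\qquad \Sigma=\Sym_RN.
\]
Choose $g_i\in I$ and $y_i\in N$ such that $\sum_ig_i\otimes y_i$ is the identity of the projective module $I/I^2$. When $I$ is generated by a regular sequence $g_1,\dots,g_r$, we can take the dual basis, and $\Sigma=R[y_1,\dots,y_r]$. For $g\in P$ and a prime $p$, define the $p$-typical Witt vector $\Delta_pg\in W_p(R)$ by
\begin{equation}\label{eq:Delta}
g([z_1],\dots,[z_n])-[g(z_1,\dots,z_n)]=V\Delta_pg .
\end{equation}
It plays the role of the derivative of $g$ in the direction of $p$. Given $w\in R$ with a lift $f\in P$, we put
\begin{equation}\label{eq:L}
\begin{gathered}
\ell_j=\sum_iy_i\,\partial_jg_i-\partial_jf\in\Sigma,\qquad 1\le j\le n,\\
\cL=\Sigma[a_{p,k}\mid p\text{ prime},\ k\ge0]\Big/\Big(p\,\ba_p=\sum_i[y_i^p]\,\Delta_pg_i-\Delta_pf\ \text{ for all }p\Big).
\end{gathered}
\end{equation}
Here $\ba_p=(a_{p,0},a_{p,1},\dots)$ is a $p$-typical Witt vector, and an equation between Witt vectors stands for the equations between their coordinates. We call $\cJ=\cL/(\ell_1,\dots,\ell_n)$ the \emph{arithmetic Jacobian ring} of $w$.

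\begin{theo}\label{th:koszul}
Let $R$ be syntomic and $w\in R$. There are isomorphisms of $R$-modules
\[
HML^{II,i}(R,w)\cong\bigoplus_{j\equiv i\bmod 2}H_j\big(\Kos(\cL;\ell_1,\dots,\ell_n)\big),\qquad i=0,1,
\]
where $\Kos$ denotes the Koszul complex. If its higher homology vanishes, then $HML^{II,0}(R,w)\cong\cJ$ as $R$-algebras.
\end{theo}

For regular rings the analogy with geometry goes further. Critical maximal ideals are defined by the same congruence as above.

\begin{theo}\label{th:regular}
Let $R$ be a regular ring, flat and of finite type over $\Z$, and let $w\in R$.

1) A maximal ideal $\m\subset R$ is critical if and only if the cohomology with coefficients $HML^{II,\bullet}(R,w;R/\m)$ is non-zero.

2) The following conditions are equivalent:

(i) $HML^{II,1}(R,w)=0$;

(ii) $dw$ has finitely many zeros on $\Spec(R\otimes\Q)$, and $w$ has finitely many critical maximal ideals of each residue characteristic.

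When they hold, $HML^{II,0}(R,w)\cong\cJ$ as $R$-algebras.
\end{theo}

Condition (ii) is automatic for number rings. So we obtain the algebra $HML^{II,0}(A,w)$ by generators and relations, and we also identify its filtration (Proposition \ref{prop:filtered}). For example,
\[
HML^{II,0}(\Z,w)\cong\Z[a_{p,k}]\big/\big([w]-w=pV\ba_p\ \text{ for all }p\big).
\]
For $w=0$ this is the ring $HML^\bullet(\Z)$, computed by Franjou and Pirashvili \cite{FP}. We do not determine the product when there is higher Koszul homology.

Let us indicate the origin of the tools. The ordinary Mac Lane homology of number rings is due to Lindenstrauss and Madsen \cite{LM}. We follow Krause--Nikolaus \cite{KN} and Liu--Wang \cite{LW} in working over spherical polynomial rings. Over such a base, topological Hochschild homology is governed by prismatic envelopes \cite{BS,LW,AKN}. Our Proposition \ref{prop:integrality} is an explicit form of this principle, for which we give a direct proof. The use of the kernel of Frobenius on $W$ and of the quotient $W/p$ comes from Drinfeld \cite{Dr} and Bhatt--Lurie \cite{BL}. The Koszul description of the Hochschild cohomology of complete intersections is classical, see \cite{BR} and the references there. The first coordinate of $\Delta_p$ appears next to the usual derivatives in the Jacobian criteria of Saito \cite{Sa} and Hochster--Jeffries \cite{HJ}.

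Here is the plan of the paper.

Section \ref{sec:witt} collects the facts on Witt vectors that we need.

In Section \ref{sec:several} we allow several curvatures at once, and compare the resulting complexes with relative topological Hochschild homology.

In Section \ref{sec:generators} we compute the cohomology ring in the case when the curvatures generate $R$ (Theorem \ref{th:graded}).

Section \ref{sec:syntomic} deduces Theorems \ref{th:koszul} and \ref{th:regular}.

Section \ref{sec:dvr} treats discrete valuation rings. There we decompose the local algebras into direct sums, and express $\mu_\rho$ through a period.

In Section \ref{sec:number} we prove Theorem \ref{th:main} and give consequences and examples.

\section{Preliminaries on Witt vectors}\label{sec:witt}

We fix a prime $p$ and write $W=W_p$. The coordinates of $\bx\in W(B)$ are denoted by $x_k$, and its ghost components by $\gh_k(\bx)$. We use freely that $FV=p$, that $\bx\cdot V\mathbf y=V(F\bx\cdot\mathbf y)$, and that a Witt vector with invertible ghost components is invertible. We abbreviate $B\otimes\Q$ to $B_\Q$.

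For a $\Z_{(p)}$-algebra $B$, the Artin--Hasse exponential
\[
\AH(\bx;t)=\exp\Big(\sum_{k\ge0}\gh_k(\bx)\frac{t^{p^k}}{p^k}\Big)
\]
is a homomorphism $W(B)\to1+tB[[t]]$. If $x_k$ is given the weight $p^k$, then the coefficient of $t^m$ is a homogeneous polynomial of weight $m$ over $\Z_{(p)}$.

We also need Dwork's lemma. Let $B$ have no $p$-torsion and let $\varphi$ be a Frobenius lift on $B$. Then a sequence $(b_k)_{k\ge0}$ in $B$ is the sequence of ghost components of an element of $W(B)$ if and only if $b_k\equiv\varphi(b_{k-1})\bmod p^k$ for all $k\ge1$.

\begin{defi}
For a $\Z_{(p)}$-algebra $B$ and $\bc\in W(B)$ we put
\[
D(B,\bc)=B[s_0,s_1,\dots]/(F\bs=\bc),\qquad
\bar D(B,\bc)=B[a_0,a_1,\dots]/(p\ba=\bc).
\]
We filter these algebras by giving $B$, $s_k$ and $a_k$ the weights $0$, $p^k$ and $p^{k+1}$ respectively.
\end{defi}

The substitution $\bs=V\ba$ identifies $\bar D(B,\bc)$ with $D(B,\bc)/(s_0)$. Up to isomorphism, $\bar D(B,\bc)$ does not change if we add to $\bc$ an element of $pW(B)$, or multiply $\bc$ by a unit.

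\begin{lemma}\label{lem:D}
Let $B$ be a torsion-free $\Z_{(p)}$-algebra.

1) The algebra $D(B,\bc)$ is a subring of $B_\Q[s_0]$, and this subring depends only on $\bc$ modulo $pW(B)$. It is a free $B$-module on the coefficients $\beta_m$ of the series
\begin{equation}\label{eq:beta}
\sum_{m\ge0}\beta_mt^m=\AH(\bs;t)=\exp\Big(s_0t+\sum_{k\ge1}\gh_{k-1}(\bc)\frac{t^{p^k}}{p^k}\Big).
\end{equation}

2) We have $\gr_0\bar D(B,\bc)=B$, and $\gr_m\bar D(B,\bc)\cong B/mB$ for $m\ge1$.

3) We have $D(B,\bc)/p=(B/p)[s_0,s_1,\dots]/(s_k^p-c_k\mid k\ge0)$.
\end{lemma}

\begin{proof}
1) By \cite[Lemma 3.2.6]{Dr}, the ring of functions on the kernel of $F$ over $\Z_{(p)}$ is the divided power algebra on $s_0$. So $D(B,0)=\Gamma_B(s_0)$. This algebra surjects onto $\gr D(B,\bc)$, and $s_0^m/m!$ maps to the symbol of $\beta_m$. Hence the $\beta_m$ span $D(B,\bc)$. Passing to ghost components, we get $D(B,\bc)_\Q=B_\Q[s_0]$. Here $\beta_m$ has the leading term $s_0^m/m!$, so the $\beta_m$ form a basis. The substitution $\bs\mapsto\bs+V\bx$ fixes $s_0$ and changes $\bc$ by $p\bx$.

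2) We have just seen that $\gr D(B,\bc)=\Gamma_B(s_0)$. Since $s_0$ is a non-zero-divisor in this ring, $\gr\bar D(B,\bc)=\Gamma_B(s_0)/(s_0)$.

3) In characteristic $p$, the map $F$ raises each coordinate to the $p$-th power.
\end{proof}

Now let $R=P/I$ with $P=\Z[z_1,\dots,z_n]$, and let $\Delta=\Delta_p$ be as in \eqref{eq:Delta}. Writing $\bz^{m}=(z_1^m,\dots,z_n^m)$, we have
\begin{equation}\label{eq:ghDelta}
p\cdot\gh_{k-1}(\Delta g)=g(\bz^{p^k})-g(\bz)^{p^k},\qquad k\ge1 .
\end{equation}

\begin{lemma}\label{lem:kappa}
For each $R$-algebra $B$, the formula $g\otimes y\mapsto[y^p]\Delta g$ defines an additive map $I\otimes_PB\to W(B)/pW(B)$.
\end{lemma}

\begin{proof}
Since $FV=p$, the Frobenius induces a ring homomorphism $B\to W(B)/p$, $y\mapsto[y^p]$. For $g\in I$ we have $V\Delta g=g([\bz])$. Therefore $\Delta$ is additive on $I$, and for $h\in P$ we have $\Delta(hg)=F(h([\bz]))\Delta g\equiv[h^p]\Delta g\bmod p$.
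\end{proof}

Finally, let $\cO$ be the ring of integers of $\C_p$. Let $\Ainf=W(\cO^\flat)$ be Fontaine's ring, with its Frobenius $\varphi$ and the surjection $\theta:\Ainf\to\cO$. For $x\in\cO$ we denote by $x^\flat\in\cO^\flat$ a chosen compatible system of $p$-power roots of $x$. The ring $\Ainf$ is local. The ideal $\ker\theta$ is generated by $[p^\flat]-p$, and also by $E([\pi^\flat])$ for $\pi$ and $E$ as in \eqref{eq:Phi}. Dwork's lemma gives a ring homomorphism
\begin{equation}\label{eq:thetatilde}
\tilde\theta:\Ainf\to W(\cO),\qquad \gh_k\circ\tilde\theta=\theta\circ\varphi^k,\qquad\tilde\theta([x^\flat])=[x].
\end{equation}
If $\xi$ generates $\ker\theta$, then $\theta\varphi^k(\xi)\in p\,\cO^\times$ for $k\ge1$, as one sees from the case $\xi=[p^\flat]-p$.

\section{Mac Lane (co)chains with several curvatures}\label{sec:several}

\subsection{The complexes}
Let $R$ be a commutative ring, and let $Q=Q_\bullet(R)$ be Mac Lane's cubical construction, see \cite[Section 4]{E}. It is a DG ring in non-negative homological degrees, with free abelian components. It satisfies $H_0(Q)=R$ and $H_1(Q)=0$. Each $w\in R$ gives a central cycle $[w]\in Q_0$.

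Consider the augmented DG $R$-algebra $\cQ=R\otimes Q$ and its normalized bar construction $(B\cQ,b)$. Given a tuple $\bw=(w_1,\dots,w_n)$ in $R$, we put $\omega_j=1\otimes[w_j]-w_j\otimes1$. This is a central cycle in the augmentation ideal. Let $\delta_j$ be the shuffle product with $[\omega_j]$ on $B\cQ$, that is, the signed sum of all insertions of $\omega_j$. The $\delta_j$ are coderivations of square zero. They anticommute with each other and with $b$. Taking divided power variables $\chi_j$ of degree $2$, we get a DG coalgebra and its dual DG algebra:
\[
\begin{gathered}
C_\bullet(R;\bw)=\Big(B\cQ\otimes_R\Gamma_R(\chi_1,\dots,\chi_n),\ b+\sum_j\delta_j\otimes\partial/\partial\chi_j\Big),\\
C^\bullet(R;\bw)=\Hom_R(C_\bullet(R;\bw),R).
\end{gathered}
\]
As a graded algebra, $C^\bullet(R;\bw)$ is obtained from the normalized Hochschild cochains of $Q$ with values in $R$ by adjoining central polynomial variables $u_1,\dots,u_n$. These are cocycles of degree $2$, dual to the $\chi_j$. Dividing by $u_j$ amounts to omitting $w_j$ from the tuple.

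For $n=0$ the cohomology is $HML^\bullet(R)$. For $n=1$ we get the normalized form of the mixed complex of \cite[Section 7]{E}, so that
\begin{equation}\label{eq:def}
HML^{II,i}(R,w)=H^i\big(C^\bullet(R;w)[u^{-1}]\big),\qquad i=0,1.
\end{equation}
The reader may take \eqref{eq:def} as the definition. The filtration step $F_mHML^{II,0}(R,w)$ is the image of $u^{-m}H^{2m}(C^\bullet(R;w))$. Cohomology with coefficients in an $R$-module $M$ is defined using $\Hom_R(C_\bullet(R;w),M)$. If $M$ is perfect, this complex is $C^\bullet(R;w)\Lotimes_RM$.

The truncation $\bar Q=\tau_{\le1}Q$ has the components $Q_0$ and $\ker(Q_0\to R)$. It is a DG ring with free abelian components, and it is quasi-isomorphic to $R$. Using $\bar Q$ in place of $Q$, we obtain $\bar C_\bullet(R;\bw)$ and $\bar C^\bullet(R;\bw)$, together with a morphism of DG algebras $\bar C^\bullet(R;\bw)\to C^\bullet(R;\bw)$.

\subsection{Comparison with relative topological Hochschild homology}
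Let $\bS[\bx]=\bS[\N^n]$ be the spherical polynomial ring. It maps to $R$ by $x_j\mapsto w_j$. Hochschild homology is always understood in the derived sense. We denote by
\[
\cK=\cQ\langle\epsilon_1,\dots,\epsilon_n\rangle,\qquad d\epsilon_j=\omega_j,
\]
the Koszul DG algebra, in which the $\epsilon_j$ are graded central exterior variables of degree $1$. We define $\bar\cK$ from $\bar Q$ in the same way.

\begin{prop}\label{prop:comparison}
1) There is a semi-free resolution $X=\cK\otimes_RC_\bullet(R;\bw)$ of the $\cK$-module $R$, such that $R\otimes_\cK X=C_\bullet(R;\bw)$. The cap product gives a quasi-isomorphism of DG algebras $C^\bullet(R;\bw)\to\End_\cK(X)$. The same holds for $\bar\cK$ and $\bar C$.

2) The morphism $C_\bullet(R;\bw)\to\bar C_\bullet(R;\bw)$ is isomorphic in $D(R)$ to the natural morphism $THH(R/\bS[\bx])\to HH(R/\Z[\bx])$.

3) This morphism is a rational equivalence, and it is bijective on homology in degrees $\le2$. If $R$ is of finite type over $\Z$, then the homology modules of both sides are finitely generated.
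\end{prop}

\begin{proof}
1) Define $\tau:C_\bullet(R;\bw)\to\cK$ by $\tau([a])=a$ on bar words of length one, by $\tau(\chi_j)=-\epsilon_j$, and by zero on all other monomials. We check that $\tau$ is a twisting cochain. On $B\cQ$ it is the universal one. On $\chi_j$ the required identity is $d\epsilon_j=\omega_j$. On $[a]\chi_j$ it says that $\epsilon_j$ graded commutes with $a$. On the quadratic monomials in the $\chi_j$ it is the set of exterior relations. On the remaining monomials all terms vanish.

Let $X$ be the twisted tensor product. We filter it by the total degree in the letters $\epsilon_j,\chi_j$. The associated graded complex is the tensor product of the bar resolution of $R$ over $\cQ$ and the Koszul resolution $\bigwedge(\epsilon)\otimes\Gamma(\chi)$ of $R$. Hence $X\to R$ is a quasi-isomorphism. The composition of the cap product with the quasi-isomorphism $\End_\cK(X)\to\Hom_\cK(X,R)=C^\bullet(R;\bw)$ is the identity. This proves 1).

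2) We use the theorem of Horel and Ramzi \cite{HR}: the functors $Q_\bullet(-)$ and $\Z\otimes_\bS(-)$, from abelian groups to $\Z$-module spectra, are equivalent as lax monoidal functors. A ring with $n$ central elements is the same as a lax monoidal functor from the one-object category $B\N^n$ to abelian groups. Likewise, by Day convolution, a lax monoidal functor from $B\N^n$ to $\Z$-module spectra is the same as an associative $\Z[\bx]$-algebra. Composing the functors, we get an equivalence of $\Z[\bx]$-algebras $Q\simeq\Z\otimes_\bS R$, where $x_j$ acts on $Q$ by $[w_j]$. It is compatible with the truncation maps to $R$. Therefore we have compatible equivalences of augmented $R$-algebras
\[
\cK\simeq R\Lotimes_{\Z[\bx]}Q\simeq R\otimes_{\bS[\bx]}R,\qquad\bar\cK\simeq R\Lotimes_{\Z[\bx]}R .
\]
By 1), $C_\bullet(R;\bw)$ computes $R\Lotimes_\cK R$, and similarly for $\bar C_\bullet$. This gives 2).

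3) The morphism is the base change along $THH(\Z)\to\Z$. The groups $THH_i(\Z)$ are finite for $i>0$ and zero for $i=1,2$. For $R$ of finite type, the modules $HH_i(R/\Z[\bx])$ are finitely generated. All assertions now follow from the Postnikov filtration of $THH(\Z)$.
\end{proof}

In particular, for $R$ of finite type, dualizing $C_\bullet$ and $\bar C_\bullet$ commutes with localization.

\subsection{Complete intersections}
Let $R=P/I$ be syntomic. We write $\bz=(z_1,\dots,z_n)$ also for the images of the variables in $R$. For any surjection of rings $P\to R$ with kernel $I$, there is a natural isomorphism
\[
HH_2(R/P)\cong H_1(R\Lotimes_PR)=I/I^2.
\]
We choose its universal sign so that no sign appears in the next lemma. The lemma is the usual computation with the Tate resolution \cite{Ta}, compare \cite{BR}.

\begin{lemma}\label{lem:tate}
1) We have $HH_\bullet(R/P)=\Gamma_R(I/I^2)$ as algebras. The DG $R$-algebra $\bar C^\bullet(R;\bz)$ is quasi-isomorphic to $\Sym_RN$, with $N$ in degree $2$. The pairing between them is the standard one, and the class of $u_j$ is the linear form $g\mapsto\partial_jg$ on $I/I^2$.

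2) Under this quasi-isomorphism, the right DG module $\bar C^\bullet(R;z_{l+1},\dots,z_n)$ corresponds to $\Kos(\Sym_RN;u_1,\dots,u_l)$.
\end{lemma}

\begin{proof}
1) Since $R$ is flat over $\Z$, the algebra $\bar\cK$ maps quasi-isomorphically to the commutative DG algebra $\Lambda=(R\otimes R)\langle\epsilon_1,\dots,\epsilon_n\rangle$. Its homology is $\Tor^P_\bullet(R,R)=\bigwedge(I/I^2)$. For $g\in I$, write $1\otimes g-g\otimes1=\sum_jh_j(1\otimes z_j-z_j\otimes1)$ in $P\otimes P$. The class of $g$ is then represented by the cycle $\sum_jh_j\epsilon_j$. So the morphism $\Lambda\to\bigwedge_R(\epsilon_1,\dots,\epsilon_n)$, induced by the multiplication of $R$, sends this class to $\sum_j\partial_jg\cdot\epsilon_j$. On $\Tor_\bullet(R,R)$ the same morphism induces the projection $\bar C_\bullet(R;\bz)\to\Gamma_R(\chi_1,\dots,\chi_n)$. This gives the formula for $u_j$.

As $I/I^2$ is projective, we can choose representing cycles $\sigma(g)\in\Lambda_1$ which depend $R$-linearly on $g\in I/I^2$. The commutative DG algebra
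\[
\cT=\Lambda\otimes_R\Gamma_R(I/I^2),\qquad d\gamma_m(g)=\sigma(g)\gamma_{m-1}(g),
\]
is the base change of the Koszul resolution of $R$ along the quasi-isomorphism $\bigwedge(I/I^2)\to\Lambda$. So it is an h-projective resolution of $R$ over $\Lambda$, and $R\otimes_\Lambda\cT=\Gamma_R(I/I^2)$. Contractions give a morphism of DG algebras $\Sym_RN\to\End_\Lambda(\cT)$. It is a quasi-isomorphism because $\Hom_\Lambda(\cT,R)=\Sym_RN$. Now apply Proposition \ref{prop:comparison} 1).

2) Let $\bar\cK'\subset\bar\cK$, $\Lambda'\subset\Lambda$ and $\bar X'\subset\bar X$ be the objects attached to the shorter tuple. The inclusion $\bar X'\subset\bar X$ is a quasi-isomorphism of semi-free $\bar\cK'$-modules, and it commutes with the cap product by $\bar C^\bullet(R;\bz)$. Hence our module is $\mathbf R\!\Hom_{\Lambda'}(R,R)$, on which $\mathbf R\!\End_\Lambda(R)$ acts by precomposition. Since $\cT$ is also h-projective over $\Lambda'$, we can compute it as $\Hom_{\Lambda'}(\cT,R)$. This is the dual of $\bigwedge(\epsilon_1,\dots,\epsilon_l)\otimes\Gamma_R(I/I^2)$ with the differential $\sum_{j\le l}\epsilon_ju_j$, which is the stated Koszul complex.
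\end{proof}

\section{The case when the curvatures generate the ring}\label{sec:generators}

We keep the notation $R=P/I$, $N$, $\Sigma$, $g_i$, $y_i$ of the Introduction.

\subsection{Homology}
Fix a prime $p$. We add to $\bz$ one more variable $z_0$, which maps to $p\in R$, and put
\[
\cH=\pi_\bullet THH(R/\bS[z_0,\bz])\otimes\Z_{(p)} .
\]
The new conormal module is $Rv\oplus I/I^2$, where $v$ is the class of $z_0-p$. We write $\bar g$ for the class of $g\in I$. By Proposition \ref{prop:comparison} and Lemma \ref{lem:tate}, $\cH_2$ is the localization of this module at $p$, and $\cH_\Q$ is its symmetric algebra over $R_\Q$.

We use the following known results.
\begin{enumerate}
\item[(a)] The ring $\pi_\bullet THH(\Z/\bS[z_0])^\wedge_p$ is polynomial over $\Z_p$ on one generator of degree $2$ (\cite[Proposition 11.10]{BMS}, \cite[Theorem 3.1]{KN}).
\item[(b)] The ring $\pi_\bullet THH(\cO)^\wedge_p$ is polynomial over $\cO$ on one generator of degree $2$. Its component of degree $2$ maps isomorphically to $HH_2(\cO/\Ainf)=\ker\theta/(\ker\theta)^2$ (\cite[Theorem 6.1]{BMS}).
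\item[(c)] The morphism $THH(\bS[\N[1/p]])\to\bS[\N[1/p]]$ is an equivalence after $p$-completion (\cite[Proposition 11.7]{BMS}).
\end{enumerate}

\begin{lemma}\label{lem:even}
The ring $\cH$ is concentrated in even degrees, $v$ is a non-zero-divisor in it, and $\cH/v=\Gamma_R(I/I^2)_{(p)}$. In particular, the components of $\cH$ are finitely generated projective $R_{(p)}$-modules, and $\cH\subset\cH_\Q$.
\end{lemma}

\begin{proof}
By (a) and finite generation, $\pi_\bullet THH(\Z/\bS[z_0])_{(p)}=\Z_{(p)}[v]$. We also have
\[
THH(R/\bS[z_0,\bz])\otimes_{THH(\Z/\bS[z_0])}\Z\simeq HH(R/P).
\]
So, after localization at $p$, the cone of the multiplication by $v$ has the homotopy ring $\Gamma_R(I/I^2)_{(p)}$, which is even. The long exact sequence shows that $v$ is surjective on the odd part of $\cH$. This part is then zero by induction on the degree. The other assertions follow from the same sequence.
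\end{proof}

The classes $\bar g$ need not have divided powers in $\cH$. The next proposition gives the necessary correction. For $g\in I$ we put
\[
G_g(t)=\exp\Big(\sum_{k\ge1}\frac{g(\bz^{p^k})}{p^{p^k}-p}\cdot\frac{t^{p^k}}{p^k}\Big)\in R_\Q[[t]].
\]

\begin{prop}\label{prop:integrality}
For each $g\in I$, the series $\exp(\bar gt)\,G_g(vt)$ has coefficients in $\cH$.
\end{prop}

\begin{proof}
Present the ring $P$ itself as $P[x]/(h)$, where $h=g(\bz)-x$. The projection $P\to R$ is compatible with the morphism $\bS[z_0,\bz,x]\to\bS[z_0,\bz]$ which sends $x$ to $0$. The induced ring homomorphism
\[
\cH'=\pi_\bullet THH(P/\bS[z_0,\bz,x])_{(p)}\to\cH
\]
takes $\exp(\bar ht)G_h(vt)$ to $\exp(\bar gt)G_g(vt)$. So it suffices to treat $\cH'$ and $h$.

By Lemma \ref{lem:even}, the components of $\cH'$ are free $P_{(p)}$-modules. A polynomial over $\Q$ which takes integral values on $\cO^n$ has $p$-integral coefficients, because the residue field of $\cO$ is infinite. Hence it suffices to prove integrality in $\cH'\otimes_P\cO$ for an arbitrary homomorphism $P\to\cO$. Fix one. Denote the images of the variables again by $z_j$, and the image of $g$ by $a$.

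Let $\bS_\infty=\bS[\N[1/p]^{n+2}]$, with the variables $z_0,z_1,\dots,z_n,x'$ and their $p$-power roots. We map it to $\Ainf$, and hence to $\cO$, by means of $[p^\flat],[z_1^\flat],\dots,[z_n^\flat],[a^\flat]$. Sending $x$ to $a$, we get
\[
THH(\cO/\bS_\infty[x])\simeq THH(\cO/\bS_\infty)\otimes_{\Z[x']}HH(\Z[x']/\Z[x',x]).
\]
By (b) and (c), the $p$-completion of this spectrum has the homotopy ring
\[
\cH''=\cO[v]\otimes_\cO\Gamma_\cO(\zeta).
\]
Its component of degree $2$ maps isomorphically to $HH_2(\cO/\Ainf[x])=J/J^2$, where $J$ is the kernel of $\Ainf[x]\to\cO$. Here $v$ and $\zeta$ are the classes of $[p^\flat]-p$ and $[a^\flat]-x$. Put
\[
\eta=\frac{g([\bz^\flat])-[a^\flat]}{[p^\flat]-p}\in\Ainf .
\]
The image of $h$ in $J$ is $\eta\,([p^\flat]-p)+([a^\flat]-x)$. So the natural ring homomorphism $\cH'\otimes_P\cO\to\cH''$ sends $v$ to $v$, and $\bar h$ to $\theta(\eta)v+\zeta$. Modulo $v$ it is the isomorphism $\Gamma_\cO(\bar h)\to\Gamma_\cO(\zeta)$. Both sides are free graded $\cO[v]$-modules, bounded below, so it is an isomorphism.

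For $k\ge1$ we have $\theta\varphi^k(\eta)=(g(\bz^{p^k})-a^{p^k})/(p^{p^k}-p)$, which is the coefficient occurring in $G_h$. Therefore
\[
\exp(\bar ht)\,G_h(vt)=\exp(\zeta t)\cdot\AH(\tilde\theta(\eta);vt).
\]
Both factors on the right have coefficients in $\cH''$. This proves the proposition.
\end{proof}

\subsection{Cohomology}
For each prime $p$ we put $\kappa_p=\sum_i[y_i^p]\Delta_pg_i\in W_p(\Sigma)$. By Lemma \ref{lem:kappa}, its class modulo $p$ does not depend on the choice of the $g_i$ and $y_i$.

\begin{theo}\label{th:graded}
There is an isomorphism of graded $\Sigma$-algebras
\[
H^\bullet(C^\bullet(R;\bz))\cong\Sigma[a_{p,k}\mid p\text{ prime},\ k\ge0]/(p\,\ba_p=\kappa_p\ \text{ for all }p),
\]
where $N$ has degree $2$ and $a_{p,k}$ has degree $2p^{k+1}$.
\end{theo}

\begin{proof}
Fix $p$, and put $\mathcal B=H^\bullet(C^\bullet(R;p,\bz))_{(p)}$. By Proposition \ref{prop:comparison} and Lemma \ref{lem:even}, $\mathcal B$ is the graded dual of $\cH$. In particular it is torsion-free. The morphism of DG algebras $\bar C^\bullet\to C^\bullet$ is a rational quasi-isomorphism. So by Lemma \ref{lem:tate}, $\mathcal B$ is a \emph{subring} of $\Sigma_\Q[s]$, where $s$ is the linear form dual to $v$. The same lemma shows that $s=u_0$.

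Let $\be=\Delta_p(p)$, with $p$ regarded as a constant polynomial. By \eqref{eq:ghDelta}, $\be$ is a unit of $W(\Z_{(p)})$. We claim that
\begin{equation}\label{eq:B}
\mathcal B=D(\Sigma_{(p)},\be^{-1}\kappa_p)\subset\Sigma_\Q[s],\qquad s_0=s .
\end{equation}
This equality of submodules can be checked locally on $\Spec R$. By Lemmas \ref{lem:D} and \ref{lem:kappa}, we may thus assume that $\bar g_1,\dots,\bar g_r$ is a basis of $I/I^2$ with the dual basis $y_1,\dots,y_r$. Write
\[
\prod_i\exp(\bar g_iy_i)\,G_{g_i}(vy_i)=\sum_{\alpha\in\N^r}b_\alpha y^\alpha,
\qquad
\exp(st)\prod_iG_{g_i}(y_it)^{-1}=\sum_{m\ge0}\beta_mt^m .
\]
By Proposition \ref{prop:integrality} we have $b_\alpha\in\cH$. Since $b_\alpha\equiv\prod_i\bar g_i^{\alpha_i}/\alpha_i!$ modulo $v$, Lemma \ref{lem:even} shows that the elements $v^mb_\alpha$ form a basis of $\cH$. The canonical element of the pairing between $\Sigma_\Q[s]$ and $\cH_\Q$ is
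\[
\exp\Big(sv+\sum_iy_i\bar g_i\Big)=\sum_{m,\alpha}\beta_my^\alpha\otimes v^mb_\alpha .
\]
Hence the elements $\beta_my^\alpha$ form the dual basis of $\mathcal B$. By \eqref{eq:ghDelta}, the series $\sum\beta_mt^m$ is the series \eqref{eq:beta} for $\bc=\be^{-1}\kappa_p$. This proves \eqref{eq:B}.

Put $H=H^\bullet(C^\bullet(R;\bz))$. We have $C^\bullet(R;\bz)=C^\bullet(R;p,\bz)/u_0$, and $u_0$ is a non-zero-divisor both on the cochains and on $\mathcal B$. So there are isomorphisms of graded $\Sigma$-algebras
\begin{equation}\label{eq:local}
H_{(p)}\cong\mathcal B/(s)=\bar D(\Sigma_{(p)},\be^{-1}\kappa_p)\cong\bar D(\Sigma_{(p)},\kappa_p).
\end{equation}
As this holds for all $p$, the ring $H$ is even and commutative.

It remains to glue. By \eqref{eq:local} we have a solution of $p\,\ba_p=\kappa_p$ over $H_{(p)}$. Over $H[1/p]$ and over $H_\Q$ this equation has a unique solution. Since $H=H_{(p)}\times_{H_\Q}H[1/p]$, we get a solution $\ba_p\in W_p(H)$. Together these solutions define a homomorphism to $H$ from the algebra in the statement. After localization at $p$, the variables attached to the other primes are eliminated by their equations, and the homomorphism becomes \eqref{eq:local}. Hence it is an isomorphism.
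\end{proof}

\section{Mac Lane cohomology of the second kind of syntomic rings}\label{sec:syntomic}

Let $w\in R$, and let $f$, $\ell=(\ell_1,\dots,\ell_n)$ and $\cL$ be as in \eqref{eq:L}. For each prime $p$ we have
\begin{equation}\label{eq:Lp}
\cL_{(p)}=\bar D(\Sigma_{(p)},\kappa_p-\Delta_pf).
\end{equation}

\subsection{The Koszul complex}

\begin{lemma}\label{lem:pd}
The $\Sigma$-module $\cL$ has projective dimension at most $1$.
\end{lemma}

\begin{proof}
Filter $\cL$ by giving $\Sigma$ the weight $0$ and $a_{p,k}$ the weight $p^{k+1}$. By \eqref{eq:Lp} and Lemma \ref{lem:D} 2), we have $\gr_0\cL=\Sigma$, and $(\gr_m\cL)_{(p)}\cong\Sigma_{(p)}/m$ for $m\ge1$. A module which is torsion over $\Z$ is the direct sum of its localizations at primes, so $\gr_m\cL\cong\Sigma/m$. Since $\Sigma$ is torsion-free, all the $\gr_m\cL$ have projective dimension at most $1$. By Auslander's lemma the same holds for $\cL$.
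\end{proof}

\begin{proof}[Proof of Theorem \ref{th:koszul}]
We apply Theorem \ref{th:graded} to the tuple $(\bz,w)$, that is, to the presentation $R=P[x]/(I,x-f)$. Its conormal module is $I/I^2\oplus R\cdot(x-f)$. By Lemma \ref{lem:tate}, the linear form dual to $x-f$ is the variable $u$ attached to $w$, and
\[
u_j=\sum_iy_i\,\partial_jg_i-u\,\partial_jf,\qquad1\le j\le n.
\]
Since $\Delta_p(x-f)=-\Delta_pf$, the vector $\kappa_p$ is replaced by $\kappa_p-[u^p]\Delta_pf$. Put $C=C^\bullet(R;\bz,w)$ and $\bar C=\bar C^\bullet(R;\bz,w)$. We invert $u$ and rescale the generators by powers of $u$ to degree zero. This gives an isomorphism of algebras
\begin{equation}\label{eq:HC}
H^\bullet(C[u^{-1}])\cong\cL[u^{\pm1}],\qquad u_j\mapsto u\ell_j .
\end{equation}

The central cocycles $u_1,\dots,u_n$ form a regular sequence in the graded algebras underlying $C$ and $\bar C$. The quotients are $C^\bullet(R;w)$ and $\bar C^\bullet(R;w)$. Resolving both by Koszul complexes, we obtain
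\begin{equation}\label{eq:basechange}
C^\bullet(R;w)[u^{-1}]\simeq\Kos(C[u^{-1}];u_1,\dots,u_n)\simeq\bar C^\bullet(R;w)\Lotimes_{\bar C}C[u^{-1}].
\end{equation}
By Lemma \ref{lem:tate}, $\bar C$ is quasi-isomorphic to $\Sigma[u]$. Let $M$ be the DG $\Sigma[u]$-module corresponding to $C[u^{-1}]$. By the same lemma, the right hand side of \eqref{eq:basechange} is $\Kos(M;u_1,\dots,u_n)$. As $u$ is invertible on the cohomology, we may replace $M$ by $M[u^{-1}]$.

By \eqref{eq:HC} and Lemma \ref{lem:pd}, $H^\bullet(M)$ has a graded projective resolution $P_1\to P_0$ over $\Sigma[u^{\pm1}]$. Lift $P_0\to H^\bullet(M)$ to the cocycles of $M$, and choose a null-homotopy of the resulting map on $P_1$. This gives a quasi-isomorphism from the cone of $P_1\to P_0$ to $M$. Thus $M$ is quasi-isomorphic to its cohomology, and
\begin{equation}\label{eq:qis}
C^\bullet(R;w)[u^{-1}]\simeq\Kos(\cL;\ell)[u^{\pm1}]\quad\text{in }D(R).
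\end{equation}
This proves the first assertion.

The projection $C\to C^\bullet(R;w)$ is a morphism of DG algebras which kills the $u_j$. By \eqref{eq:HC}, it induces a homomorphism of algebras $\cJ\to HML^{II,0}(R,w)$. This is the edge map of the spectral sequence of the middle term of \eqref{eq:basechange}, filtered by the Koszul degree. The filtration is finite, and the second page is $H_\bullet(\Kos(\cL;\ell))[u^{\pm1}]$. So the edge map is bijective if the higher Koszul homology vanishes.
\end{proof}

\subsection{Regular rings}
In this subsection $R$ is regular, flat and of finite type over $\Z$. Then $R$ is syntomic, the ring $\Sigma$ is regular, and all maximal ideals of $\Sigma$ have height $n+1$.

Fix $p$. Put $\bc=\kappa_p-\Delta_pf$ and $\delta_p(g)=(g(\bz^p)-g^p)/p$. Then
\[
c_0=\sum_iy_i^p\,\delta_p(g_i)-\delta_p(f).
\]
Let $Z_p\subset\Spec\Sigma$ be the zero locus of $p,c_0,\ell_1,\dots,\ell_n$.

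\begin{lemma}\label{lem:Zp}
Let $\m\subset R$ be a maximal ideal containing $p$. The fibre of $Z_p$ over $\m$ is a single point if $\m$ is critical, and it is empty otherwise.
\end{lemma}

\begin{proof}
Let $\n\subset P$ be the preimage of $\m$, with residue field $\F_q$. For $g\in P$ and $h\in\n$ we have $\delta_p(g+h)\equiv\delta_p(g)+\delta_p(h)$ and $\delta_p(gh)\equiv g^p\delta_p(h)$ modulo $\n$. So the map
\[
\nabla=(\delta_p^{1/p},\partial_1,\dots,\partial_n):P\to\F_q^{n+1}
\]
induces a linear map on $\n/\n^2$. This linear map is bijective. Indeed, $\nabla(p)=(1,0,\dots,0)$, and the $\partial_j$ identify $\n/(\n^2,p)$ with $\F_q^n$. Further, $\nabla(f^q)=0$, so that $\nabla(f)=\nabla(f-f^q)$.

It follows that the geometric points of the fibre are the elements of $I\otimes_P\overline\F_q$ which map to the class of $f-f^q$ in $\n/\n^2\otimes\overline\F_q$. Since $R$ is regular, the map $I/\n I\to\n/\n^2$ is injective, with the cokernel $\m/\m^2$. So there is at most one such element, and it exists if and only if $w-w^q\in\m^2$.
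\end{proof}

\begin{proof}[Proof of Theorem \ref{th:regular}]
Put $D=D(\Sigma_{(p)},\bc)$. By \eqref{eq:Lp} and Lemma \ref{lem:D}, the complex $\Kos(\cL;\ell)_{(p)}$ is quasi-isomorphic to $\Kos(D;s_0,\ell)$, which consists of free $\Sigma_{(p)}$-modules. Let $B$ be a quotient of $R/p$, and put $\Sigma_B=\Sigma\otimes_RB$. By Lemma \ref{lem:D} 3), the ring $D\otimes_RB$ is free of countable rank over $\Sigma_B[s_0]/(s_0^p-c_0)$. The Koszul complex of $s_0$ on the latter ring is quasi-isomorphic to $\Kos(\Sigma_B[s_0];s_0,s_0^p-c_0)$, hence to $\Kos(\Sigma_B;c_0)$. Therefore
\begin{equation}\label{eq:modp}
\Kos(\cL;\ell)\Lotimes_RB\simeq\bigoplus_{\N}\Kos(\Sigma_B;c_0,\ell).
\end{equation}

1) The module $B=R/\m$ is perfect. By \eqref{eq:qis} and \eqref{eq:modp}, the cohomology with coefficients in $B$ is non-zero if and only if $c_0,\ell_1,\dots,\ell_n$ have a common zero over $\m$. Now apply Lemma \ref{lem:Zp}.

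2) We have $\cL_\Q=\Sigma_\Q$. The zero locus $Z_0$ of $\ell$ in $\Spec\Sigma_\Q$ maps isomorphically to the zero locus of $dw$ in the smooth scheme $\Spec R_\Q$. By Lemma \ref{lem:Zp}, condition (ii) says that $Z_0$ and all the $Z_p$ are finite.

Suppose that (ii) holds. Then $\ell$ is a regular sequence at the points of $Z_0$, so $H_j(\Kos(\cL;\ell))$ is a torsion group for $j\ge1$. At a point of $Z_p$ the ring $\Sigma/p$ is Cohen--Macaulay of dimension $n$, and the $n+1$ elements $c_0,\ell$ generate an ideal of grade $n$. Hence \eqref{eq:modp} with $B=R/p$ has no homology in degrees $\ge2$. This means that $H_j(\Kos(\cL;\ell))$ has no $p$-torsion for $j\ge1$. As $p$ is arbitrary, the higher Koszul homology vanishes. Theorem \ref{th:koszul} gives (i) and the isomorphism of algebras.

Suppose that (i) holds, so that $H_1(\Kos(\cL;\ell))=0$. Then $\ell$ is regular at the points of $Z_0$, and $Z_0$ is finite. Assume that some $Z_p$ is infinite. It then contains a prime $\q$ of height at most $n$. Put $M_j=H_j(\Kos(\Sigma_\q;\ell))$. Since $D$ is flat over $\Sigma$, we have an exact sequence
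\[
0\to\coker(s_0\mid D\otimes_\Sigma M_1)\to H_1(\Kos(\cL;\ell))_\q\to\ker(s_0\mid D\otimes_\Sigma M_0)\to0 .
\]
In the non-zero ring $D\otimes_\Sigma k(\q)$ we have $s_0^p=0$, so the multiplication by $s_0$ is neither injective nor surjective there. If $M_1\ne0$, then $M_1$ surjects onto $k(\q)$, and the left term is non-zero. If $M_1=0$, then $\ell$ is a regular sequence of length $n\ge\dim\Sigma_\q$. In this case $M_0$ is non-zero and of finite length. It contains $k(\q)$, and the right term is non-zero. Both cases contradict (i), and the theorem follows.
\end{proof}

\section{Discrete valuation rings}\label{sec:dvr}

In this section $L\subset\C_p$ is a finite extension of $\Q_p$, with the ring of integers $R$ and the maximal ideal $\m$. We extend the normalized valuation $\ord$ of $L$ to $\C_p$.

For a series $\Psi=\sum\psi_mt^m\in1+t\,\C_p[[t]]$ we put $\nu(\Psi)=\infty$ if $\Psi\in\cO[[t]]$. Otherwise we put $\nu(\Psi)=\ord(m\psi_m)$, where $\psi_m$ is the first non-integral coefficient. Multiplying $\Psi$ by a series from $1+t\,\cO[[t]]$ does not change $\nu(\Psi)$.

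\subsection{The module structure}

\begin{prop}\label{prop:module}
Let $\varepsilon\in R\setminus\{0\}$ and $\bl\in W(L)$ satisfy $\varepsilon\lambda_0\in R$ and $F\bl\in W(R)$. Put
\[
H=D(R,F\bl)/(\varepsilon s_0-\varepsilon\lambda_0),\qquad\mu=\ord(\varepsilon)+\nu(\AH(\bl;t)).
\]

1) If $\mu=\infty$, then $H\cong\Gamma_R(s)/(\varepsilon s)$ as algebras. Hence $H\cong R\cdot1\oplus\bigoplus_{m\ge1}R/m\varepsilon$.

2) If $\mu<\infty$, then $\mu\ge0$, and $H\cong L\oplus\bigoplus_{m\ge1}R/\m^{\min(\mu,\,\ord(m\varepsilon))}$ as modules.
\end{prop}

\begin{proof}
Adding to $\bl$ an element of $W(R)$ does not change $\mu$. It does not change $H$ either, as we can translate $\bs$ by the same element. If $\bl\in W(R)$, we may therefore assume $\bl=0$. Then $\mu=\infty$, and $H$ is as in 1).

Otherwise we can remove the initial integral coordinates, and assume that $\bl=V^h\bx$ with $x_0\notin R$. Put $\gamma_k=\gh_k(\bl)$. Then $\gamma_k=0$ for $k<h$, and $\gamma_h=p^hx_0$. Also $\AH(\bl;t)=1+x_0t^{p^h}+\cdots$, so that $\mu=\ord(\varepsilon\gamma_h)$. Our assumptions say that $\varepsilon\gamma_0\in R$ and that $\gamma_k\in R$ for $k\ge1$. Thus $0\le\mu<\infty$. We claim that
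\begin{equation}\label{eq:val}
\begin{gathered}
\ord(\gamma_h)<\ord(p^h),\qquad\ord(\gamma_h)\le\ord(\gamma_k)\ \text{ for all }k,\\
\ord(p^{h-1})\le\ord(\gamma_h)\ \text{ if }h\ge1 .
\end{gathered}
\end{equation}
The first inequality is clear, and so is the second one when $h=0$. Let $h\ge1$. Then $F\bl=V^{h-1}(p\bx)$, so $p\bx\in W(R)$. In particular $px_0\in R$, which is the third inequality. Moreover, $p\gh_j(\bx)\equiv(px_0)^{p^j}\bmod pR$. Since $0\le\ord(px_0)<\ord(p)$, we get $\ord\gh_j(\bx)\ge\ord(x_0)$. As $\gamma_{h+j}=p^h\gh_j(\bx)$, this proves \eqref{eq:val}.

Applying $t\,d/dt$ to \eqref{eq:beta}, we find $m\beta_m=s_0\beta_{m-1}+\sum_{k\ge1}\gamma_k\beta_{m-p^k}$, where $\beta_i=0$ for $i<0$. So $H$ is the quotient of the free module $\bigoplus_{m\ge0}R\beta_m$ by the elements
\[
r_m=\varepsilon(s_0-\lambda_0)\beta_{m-1}=\varepsilon\Big(m\beta_m-\sum_{k\ge h}\gamma_k\beta_{m-p^k}\Big),\qquad m\ge1.
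\]
All the indices occurring in $r_m$ are congruent modulo $p^h$. Hence the presentation splits into two parts.

The first part consists of the indices $m$ with $p^h\nmid m$. By \eqref{eq:val}, such an $m$ divides all the $\gamma_k$ in $R$. So $r_m=m\varepsilon\beta'_m$, where the $\beta'_m$ are obtained from the $\beta_m$ by a unitriangular change of basis. This part of $H$ is $\bigoplus_{p^h\nmid m}R/m\varepsilon$, and here $\ord(m\varepsilon)\le\mu$.

For the second part, put $M=\bigoplus_{p^h\mid m}R\beta_m$. By \eqref{eq:val} we can define $\psi:M\to M$ by
\[
\psi(\beta_m)=-\frac{r_{m+p^h}}{\varepsilon\gamma_h}
=\beta_m-\frac{m+p^h}{\gamma_h}\beta_{m+p^h}+\sum_{k>h}\frac{\gamma_k}{\gamma_h}\beta_{m+p^h-p^k}.
\]
The coefficient of $\beta_{m+p^h}$ is non-zero. Thus $\psi$ is injective, and its cokernel has rank one. The same coefficient lies in $\m$, so $\psi$ is unitriangular, and hence bijective, modulo $\m$. By the snake lemma, a uniformizer acts bijectively on $\coker\psi$. Therefore $\coker\psi\cong L$. The second part of $H$ is the middle term of the exact sequence
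\[
0\to M/\varepsilon\gamma_hM\xrightarrow{\ \psi\ }M/\varepsilon\gamma_h\psi(M)\to L\to0 .
\]
This sequence splits, because $\varepsilon\gamma_h$ acts on the corresponding group $\Ext^1$ both bijectively and by zero. So we get $L$, and one copy of $R/\m^\mu$ for each positive $m$ divisible by $p^h$. For such $m$ we have $\ord(m\varepsilon)>\mu$. This proves 2).
\end{proof}

\subsection{The period of an element}
The ring $B_2=\Ainf[1/p]/(\ker\theta)^2$ is a square-zero extension of $\C_p$. So it contains $\overline\Q_p$ in a unique way compatible with the $\Q_p$-algebra structure and with $\theta$. For $w\in R$ and a generator $\xi$ of $\ker\theta$ we define $\partial w\in\C_p$ by
\[
[w^\flat]-w=\partial w\cdot\xi\quad\text{in }B_2,
\]
and we put $\nu(w)=\nu(\exp(\partial w\cdot t))$. This number depends only on $\ord(\partial w)$, so it does not depend on $\xi$.

\begin{lemma}\label{lem:period}
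Let $\xi$ generate $\ker\theta$. Let $\tilde w\in\Ainf$ and $\lambda_0\in\C_p$ satisfy $\tilde w=w+\lambda_0\xi$ in $B_2$. Define $\bl\in W(\C_p)$ by
\[
\gh_0(\bl)=\lambda_0,\qquad\gh_k(\bl)=\frac{\theta\varphi^k(\tilde w)-w^{p^k}}{\theta\varphi^k(\xi)},\quad k\ge1.
\]
Then $\nu(\AH(\bl;t))=\nu(w)$.
\end{lemma}

\begin{proof}
The element $\eta=(\tilde w-[w^\flat])/\xi$ lies in $\Ainf$. We have $\lambda_0=\partial w+\theta(\eta)$, and $\gh_k(\bl)=\theta\varphi^k(\eta)$ for $k\ge1$. Hence $\AH(\bl;t)=\exp(\partial w\cdot t)\AH(\tilde\theta(\eta);t)$, and the last factor is integral.
\end{proof}

\begin{cor}\label{cor:Phi}
The series \eqref{eq:Phi} satisfies $\nu(\Phi)=\nu(w)$. In particular, this number does not depend on $\pi$, $f$ or $w^\flat$.
\end{cor}

\begin{proof}
By Taylor's formula, in $B_2$ we have
\begin{equation}\label{eq:taylor}
E([\pi^\flat])=E'(\pi)([\pi^\flat]-\pi),\qquad f([\pi^\flat])=w+f'(\pi)([\pi^\flat]-\pi).
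\end{equation}
So Lemma \ref{lem:period} applies to $\xi=E([\pi^\flat])$, $\tilde w=f([\pi^\flat])$ and $\lambda_0=f'(\pi)/E'(\pi)$. In this case $\AH(\bl;t)=\Phi(t)$. Finally, $\Phi$ does not involve $w^\flat$, while $\nu(w)$ does not involve $\pi$ and $f$.
\end{proof}

\subsection{Non-ramified case}

\begin{lemma}\label{lem:unramified}
Let $R=W(\F_q)$, where $p=2$ is allowed. If $w^q\equiv w\bmod p^2$, then $\nu(w)=\infty$.
\end{lemma}

\begin{proof}
We can write $w=\tau+p^2b$ with a Teichm\"uller representative $\tau$. Take $E=z-p$, and let $f$ be the constant $w$. Then $\Phi=\exp(\sum_k\gamma_kt^{p^k}/p^k)$, where $\gamma_0=0$ and
\[
\gamma_k=\frac{\varphi^k(w)-w^{p^k}}{p^{p^k}-p},\qquad k\ge1 .
\]
We have $w^{p^k}\equiv\tau^{p^k}\bmod p^{k+2}$ and $p^k\ge k+1$. Hence $\gamma_k\equiv-p\,\varphi^k(b)\bmod p^{k+1}$ for all $k\ge0$. By Dwork's lemma, the $\gamma_k$ are the ghost components of an element of $W(R)$. So $\Phi$ is integral.
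\end{proof}

\section{Mac Lane (co)homology of the second kind of number rings}\label{sec:number}

We return to a ring of $S$-integers $A\subset K$ and an element $w\in A$, and we put $H=HML^{II,0}(A,w)$. The ring $A$ is regular, flat and of finite type over $\Z$. By Corollary \ref{cor:Phi},
\begin{equation}\label{eq:mu}
\mu_\rho(w)=\ord_\rho(\cD_A)+\nu(w),
\end{equation}
where $\nu(w)$ is computed in $\widehat A_\rho$.

\begin{prop}\label{prop:filtered}
For any presentation $A=P/I$ we have an isomorphism of algebras $H\cong\cJ$. Under it, $F_mH$ is spanned over $A$ by the monomials of weight at most $m$, where $y_i$ has weight $1$ and $a_{p,k}$ has weight $p^{k+1}$.
\end{prop}

\begin{proof}
The first assertion is a case of Theorem \ref{th:regular}. The ring $HML^\bullet(A)$ is concentrated in even degrees, by \cite{LM} and duality (see \cite[Section 11]{E}). Add the elements of the tuple $(\bz,w)$ one at a time, and use the long exact sequence of the multiplication by the new variable $u_j$. By induction on the degree, the cohomology stays even at each step. Consequently, omitting an element of the tuple is surjective on cohomology. So $F_mH$ is the image of $u^{-m}H^{2m}(C^\bullet(A;\bz,w))$, which is described by Theorem \ref{th:graded}.
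\end{proof}

\begin{prop}\label{prop:completion}
Let $\rho\subset A$ be a maximal ideal and $R=\widehat A_\rho$. Then the algebra $H\otimes_AR$ has the form considered in Proposition \ref{prop:module}, with $\varepsilon R=\cD_AR$ and $\mu=\mu_\rho(w)$.
\end{prop}

\begin{proof}
Choose a presentation $A=P/I$ in which $\pi=z_1$ is a uniformizer at $\rho$. The module $M=I\otimes_PR$ is free of rank $n$. The map $d:M\to\bigoplus_jR\,dz_j$ has the cokernel $\Omega^1_A\otimes_AR\cong R/\cD_AR$, which is generated by $dz_1$. Hence $(\partial_2,\dots,\partial_n):M\to R^{n-1}$ is surjective. Its kernel has a basis element $\alpha$, and $d\alpha=\varepsilon\,dz_1$ with $\varepsilon R=\cD_AR$. Choose $\alpha'\in M$ and $b\in R$ such that $df-d\alpha'=b\,dz_1$.

The scheme $\Spec(\Sigma\otimes_AR)$ is the affine space of the module $M$. The equations $\ell_j=0$ say that a point of this space is mapped to $df$ by $d$. Therefore
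\[
(\Sigma\otimes_AR)/(\ell)=R[y]/(\varepsilon y-b),
\]
and the tautological point is $\alpha'+y\alpha$. Write $\alpha=\sum_ig_i\otimes r_i$ and $\alpha'=\sum_ig_i\otimes r'_i$ with $r_i,r_i'\in R$, and put
\[
\be=\sum_i[r_i^p]\Delta_pg_i,\qquad\bc=\Delta_pf-\sum_i[(r'_i)^p]\Delta_pg_i\quad\text{in }W(R).
\]
By Proposition \ref{prop:filtered}, \eqref{eq:Lp} and Lemma \ref{lem:kappa},
\begin{equation}\label{eq:HR}
H\otimes_AR\cong R[y,a_0,a_1,\dots]/(\varepsilon y=b,\ \ p\,\ba=[y^p]\be-\bc).
\end{equation}

Now consider the elements
\[
\xi=\sum_i[r_i^\flat]\,g_i([\bz^\flat]),\qquad
\tilde w=f([\bz^\flat])-\sum_i[(r'_i)^\flat]\,g_i([\bz^\flat])
\]
of $\Ainf$. By \eqref{eq:Delta} and \eqref{eq:thetatilde},
\begin{equation}\label{eq:lifts}
\tilde\theta(\xi)=V\be,\qquad\tilde\theta(\tilde w)-[w]=V\bc .
\end{equation}
Taylor's formula gives $\xi=\varepsilon([\pi^\flat]-\pi)$ and $\tilde w=w+b([\pi^\flat]-\pi)$ in $B_2$. Both $\varepsilon$ and $E'(\pi)$ generate $\cD_AR$. Comparing with \eqref{eq:taylor}, we see that $\xi$ generates $\ker\theta/(\ker\theta)^2$, and hence $\ker\theta$. So $\gh_{k-1}(\be)=\theta\varphi^k(\xi)/p$ is a unit for each $k\ge1$, and $\be$ is a unit of $W(R)$.

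We can thus make the invertible substitution $\bs=[y]-V(\be^{-1}\ba)$ in \eqref{eq:HR}. It gives
\[
H\otimes_AR\cong D(R,\be^{-1}\bc)/(\varepsilon s_0-b).
\]
This is the algebra of Proposition \ref{prop:module} for the vector $\bl$ with $\lambda_0=b/\varepsilon$ and $F\bl=\be^{-1}\bc$. We have $\tilde w=w+\lambda_0\xi$ in $B_2$, and by \eqref{eq:lifts} the vector $\bl$ is the one from Lemma \ref{lem:period}. Hence $\nu(\AH(\bl;t))=\nu(w)$, and $\mu=\mu_\rho(w)$ by \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
1) The independence of the choices is Corollary \ref{cor:Phi}. By Propositions \ref{prop:completion} and \ref{prop:module}, we have $\mu_\rho(w)\in\Z_{\ge0}\cup\{\infty\}$. If $\mu_\rho(w)=0$, then $H\otimes_A\widehat A_\rho$ is the fraction field of $\widehat A_\rho$, so $H\Lotimes_AA/\rho=0$. If $\mu_\rho(w)>0$, then the cyclic summand with $m=p$ is non-zero, so $H/\rho H\ne0$. By Theorem \ref{th:regular} 1), $\rho$ is critical exactly in the second case. The assertion on non-ramified primes now follows from Lemma \ref{lem:unramified}.

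2) Let $H_{tors}\subset H$ be the torsion submodule. Its $\rho$-primary part is the torsion submodule $H(\rho)$ of $H\otimes_A\widehat A_\rho$. So by Propositions \ref{prop:completion} and \ref{prop:module}, $H_{tors}$ is the double sum in the statement. The same propositions show that $H$ has rank one. Thus $H/H_{tors}$ is an $A$-subalgebra of $K$, and $\rho$ is inverted in it if and only if $\mu_\rho(w)<\infty$. This means that $H/H_{tors}=T^{-1}A$.

It remains to construct a retraction $H\to H_{tors}$. For each $\rho$ we choose a retraction $r_\rho:H\otimes_A\widehat A_\rho\to H(\rho)$. When $\mu_\rho(w)\in\{0,\infty\}$, Proposition \ref{prop:module} allows us to arrange $r_\rho(1)=0$. By 1), this covers all but finitely many $\rho$. Any $x\in H$ satisfies a relation $ax=a'\cdot1$ with $a,a'\in A$ and $a\ne0$. If $a\notin\rho$ and $r_\rho(1)=0$, then $r_\rho(x)=0$. Hence the map $(r_\rho)_\rho$ takes $H$ to $\bigoplus_\rho H(\rho)=H_{tors}$, and it is the required retraction.
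\end{proof}

\begin{cor}\label{cor:homology}
Let $T$ be as in Theorem \ref{th:main}, and put
\[
\Pi=\prod_\rho\ \prod_{m\ge1}A/\rho^{\min(\mu_\rho(w),\ \ord_\rho(m\cD_A))}.
\]

1) If $T\ne\emptyset$, then $HML^{II}_0(A,w)=0$ and $HML^{II}_1(A,w)\cong\big(\prod_{\rho\in T}\widehat A_\rho\big)/A\oplus\Pi$.

2) If $T=\emptyset$, then $HML^{II}_0(A,w)\cong A$ and $HML^{II}_1(A,w)\cong\Pi$.
\end{cor}

\begin{proof}
By \cite[Section 7.3]{E}, the chain complex of the second kind of $(A,w)$ is the derived $A$-dual of the cochain complex. So the two groups are $\Hom_A(H,A)$ and $\Ext^1_A(H,A)$. The torsion of $H$ contributes $\Pi$. The contribution of $T^{-1}A$ is found, as in \cite[Section 11]{E}, from the exact sequence $0\to A\to T^{-1}A\to\bigoplus_{\rho\in T}K/A_\rho\to0$ and the equality $\Ext^1_A(K/A_\rho,A)=\widehat A_\rho$.
\end{proof}

The invariant $\mu_\rho(w)$ obeys the chain rule which one expects from the order of vanishing of a differential.

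\begin{cor}\label{cor:chain}
Let $A'$ be the integral closure of $A$ in a finite extension of $K$, and let $\rho'$ lie over $\rho$ with ramification index $e$. Then for $w\in A$ we have
\[
\mu_{\rho'}(w)=e\,\mu_\rho(w)+\ord_{\rho'}(\cD_{A'/A}).
\]
In particular, let $w\in\Z$ and let $\rho$ lie over $p$. Then $\mu_\rho(w)=\infty$ if $w^p\equiv w\bmod p^2$, and $\mu_\rho(w)=\ord_\rho(\cD_A)$ otherwise.
\end{cor}

\begin{proof}
The period $\partial w$ does not depend on the local field containing $w$. So the formula follows from \eqref{eq:mu} and the transitivity of the different. For the last assertion, use Theorem \ref{th:main} 1) for $K=\Q$.
\end{proof}

Taking $A=\Z[i]$ and $w=-1$, we find that $\mu_\rho=2$ at $\rho=(1+i)$, and that $\mu_\rho=\infty$ at the other primes. This gives \eqref{eq:gauss}. The following example shows that a finite $\mu_\rho(w)$ can lie on either side of $\ord_\rho(\cD_A)$.

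\begin{example}\rm
Let $K=\Q(\pi)$ with $\pi^e=p$, let $\rho=(\pi)$, and let $w=\pi^k$, where $p\nmid ek$. Taking $f=z^k$, we get $\Phi(t)=\exp(k\pi^{k-e}t/e)$. Since $\ord_\rho(\cD_A)=e-1$, we obtain
\[
\mu_\rho(w)=\begin{cases}k-1&\text{for }1\le k<e;\\ e-1+p(k-e)&\text{for }e\le k<e+e/p.\end{cases}
\]
Moreover, $\mu_\rho(w)=\infty$ if and only if $k\ge ep/(p-1)$, whereas $\rho$ is critical as soon as $k\ge2$.
\end{example}

\end{document}
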